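# Secure omniscience and wiretap key agreement: failure of duality and the limits of linear discussion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vippathalla, Chan, Kashyap and Zhou asked whether a wiretap secret key of maximum rate can always be obtained through omniscience. We show that it cannot, even with unlimited interaction, which proves their Conjecture 2. The proof rests on a single-letter characterization of the finite sources for which omniscience must leak everything.

For finite linear sources with any number of users, we determine the optimal key rate of linear discussion. This rate can be zero when the capacity is positive, which answers another of their questions. We prove their duality conjecture for finite linear sources up to a factor depending only on the number of users, and exactly for several new classes. The exact conjecture for all finite linear sources remains open.

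## 1. Introduction

### 1.1 Model

We use the model of [1]. There are m ≥ 2 users, indexed by V = {1,…,m}. User i observes n i.i.d. samples of $Z_i$, and a wiretapper observes the corresponding samples of W. Write $Z=(Z_1,\dots,Z_m)$. Alphabets are finite, logarithms are binary, and h is the binary entropy.

The users may use private randomness and communicate interactively in public. The transcript is F.

The *wiretap secret key capacity* $C_W$ is the largest rate of a key $K\in\mathcal K$ that all users recover with vanishing error and that satisfies $\log|\mathcal K|-H(K|F,W^n)\to0$.

The *minimum leakage rate* $R_L$ is the infimum of $\limsup \frac1n I(F;Z^n|W^n)$ over protocols in which every user recovers $Z^n$ with vanishing error. We work with

$$E:=H(Z|W)-R_L=\sup\ \liminf_{n}\tfrac1n H(Z^n|F,W^n),$$

where the supremum is over these omniscience protocols.

### 1.2 Previous results

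Theorem 1 of [1] states that $0\le E\le C_W$. The equality $E=C_W$ is called *duality*. Csiszár and Narayan [4] proved it for constant W. The paper [1] proves it for:

- two-user finite linear sources (FLSs);
- pairwise independent networks (PINs) on trees with a linear wiretapper;
- FLSs for which a perfect linear scheme achieves $C_W$.

It also shows that duality fails for a doubly symmetric binary erasure (DSBE) source if only two messages are allowed. It leaves three problems open.

- **Conjecture 1.** Duality holds for every FLS.
- **Conjecture 2.** With any number r ≥ m of messages, and also with unlimited interaction, $C_W>0$ need not imply $E>0$.
- **Question.** Does linear discussion achieve $C_W$ for every FLS?

The same authors later found $C_W$ for minimally connected hypergraphical sources with a linear wiretapper, and characterized $C_W>0$ for all hypergraphical sources with such a wiretapper [2]. Their earlier paper [3] reports a gap between secure omniscience and key agreement in a more general formulation. I know of no previous solution to any of the three problems in the model above.

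### 1.3 New results for general sources

A *cut* is a nonempty proper subset S of V. For user tuples z and z′, let $z_Sz'_{S^c}$ be the tuple that agrees with z on S and with z′ elsewhere. Define

$$B(z,z')=\sum_w\sqrt{P(z,w)P(z',w)},\qquad G_S(z,z')=\sqrt{P(z_Sz'_{S^c})\,P(z'_Sz_{S^c})},$$

$$\Lambda=\sup_\pi\ \min_{S}\ \sum_{z,z'}\pi(z,z')\log\frac{B(z,z')}{G_S(z,z')}.$$

Here π ranges over distributions on the pairs with B > 0. We use the conventions log(B/0) = ∞ and 0·∞ = 0. Diagonal pairs show that Λ ≥ 0.

**Theorem 1.** *For every finite source, E ≤ Λ. If Λ > 0, then E > 0, and 2m − 1 messages suffice for this. Hence*

$$R_L=H(Z|W)\iff\Lambda=0.$$

For two users, Λ = 0 means that $B\le G_{\{1\}}$ for all pairs. Gohari, Günlü and Kramer showed that a violation of this inequality is sufficient for $C_W>0$ [5, Corollary 1]. Theorem 1 shows that it is necessary and sufficient for E > 0.

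**Theorem 2.** *Let m, k ≥ 2 and θ = 1/(k+1). There is an m-user source with*

$$C_W=1-h(\theta),\qquad R_L=H(Z|W)=1+h(\theta).$$

*One message achieves $C_W$. In particular, Conjecture 2 is true.*

For these sources the lower bound of [1] on $R_L$ is 2h(θ), which tends to 0 as k → ∞. The true value exceeds 1.

### 1.4 New results for finite linear sources

An FLS over $\mathbb F_q$ is also an FLS over the prime subfield $\mathbb F=\mathbb F_p$, so we work over $\mathbb F$. Thus (Z,W) is uniform on a subspace of $\mathcal Z\oplus\mathcal W$, where $\mathcal Z=\bigoplus_i\mathcal Z_i$.

Let C be the support of Z, and let D ⊆ C be its support given W = 0. Given W, the vector Z is uniform on a coset of D.

For $a\in\mathbb F^m$ and $z\in\mathcal Z$, put $a*z=(a_iz_i)_i$. Throughout, A denotes a subspace of $\mathbb F^m$ containing the all-ones vector **1**. Define

$$A*D=\operatorname{span}\{a*d: a\in A,\ d\in D\},$$

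$$\varphi(A)=\dim(C+A*D)-\dim C,\qquad r(A)=\dim A-1.$$

The function φ is increasing, and φ(A) ≤ r(A) dim D. For a partition $\mathcal P$ of V, let $A_{\mathcal P}$ consist of the vectors that are constant on each block. Put

$$L=\min_{r(A)\ge1}\frac{\varphi(A)}{r(A)}\log p,\qquad U=\min_{|\mathcal P|\ge2}\frac{\varphi(A_{\mathcal P})}{|\mathcal P|-1}\log p.$$

A discussion is *linear* if each user's private randomness is a uniform vector over $\mathbb F$, and each message is an affine function of the sender's samples and randomness. The affine function may depend arbitrarily on earlier messages. The keys may be arbitrary functions.

**Theorem 3.** *For every FLS:*

*(a) The optimal key rate of linear discussion is L. It is achieved by non-interactive linear protocols with zero-error omniscience and perfect secrecy.*

*(b) $L\le E\le C_W\le U$.*

*(c) $U\le cE$, where c = m − 1 if p = 2, and $c=(m-1)2^{m-1}$ if p is odd.*

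Thus $E\le C_W\le cE$ for every FLS, whatever its dimensions. In particular, the phenomenon of Theorem 2 never occurs for an FLS.

**Corollary 4.** *Let p be odd and let X, Y be independent and uniform on $\mathbb F_p$. For*

$$Z=(X-Y,\ X,\ X+Y),\qquad W=Y,$$

*linear discussion has key rate zero, but $C_W\ge E\ge\frac18\log p$. So the answer to the Question is no.*

In a *hypergraphical source*, each edge e of a hypergraph on V carries an independent uniform vector $Y_e$, seen by the users in e. A PIN is the case of a graph. A *bridge* is an edge whose deletion disconnects the hypergraph. A *ring* is a cycle of two-element edges whose deletion leaves the vertices of the cycle in distinct components.

**Theorem 5.** *In cases (a)–(c) below, L = U. Hence $C_W=U$ and $R_L=H(Z|W)-U$.*

*(a) Every FLS with two users, and every FLS with three users in characteristic 2.*

*(b) Every connected hypergraphical source in which each edge is a bridge or lies on a ring, with any linear wiretapper. Here*

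$$C_W=\min\left\{\min_{e\text{ bridge}}H(Y_e|W),\ \ \min_Q\frac{\sum_{e\in Q}H(Y_e|W)-H(J_Q|W)}{|Q|-1}\right\}.\tag{1}$$

*The set Q ranges over sets of at least two edges of a single ring. The variable $J_Q$ is the maximal common linear function of the pairs $(Y_e,W)$, e ∈ Q.*

*(c) Every FLS with V = V′ ∪ V″ and V′ ∩ V″ = {v} such that $Z_{V'}-Z_v-Z_{V''}$ is a Markov chain and L = U holds for both $(Z_{V'},W)$ and $(Z_{V''},W)$.*

*Duality also holds for almost all linear wiretappers, in the following sense.*

*(d) Fix any FLS Z, with key capacity $C_S$ in the absence of side information. Fix ρ ∈ [0, H(Z)] with $\rho\ne C_S$. Let W be a linear function of $Z^k$ whose kernel is a uniformly random subspace of $C^k$ of dimension ℓ = ⌊kρ/log p⌋. With probability tending to 1 as k → ∞, the source $(Z^k,W)$ satisfies*

$$L=E=C_W=\min\{kC_S,\ \ell\log p\}.$$

Only the two-user case of (a) is in [1]. Case (b) contains the tree-PINs of [1] and the minimally connected hypergraphs of [2]. It adds all cycles and cactus graphs. By induction, (a) and (c) cover every FLS in which Z is a Markov chain on a tree.

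## 2. Three standard tools

**Product form.** Given $Z^n=x$ and $W^n$, the probability of private randomness $(s_i)$ and transcript f is $\prod_i\Pr(s_i)\chi_i(f,x_i,s_i)$. Here $\chi_i$ indicates that user i's messages in f follow the protocol.

Therefore $q(f|x):=\Pr(F=f|Z^n=x)$ is a product of factors depending on the individual $x_i$. This gives

$$q(f|x)\,q(f|x')=q(f|x_Sx'_{S^c})\,q(f|x'_Sx_{S^c}).\tag{2}$$

The product form also shows that user i's private randomness is independent of $Z^n$ given $(F,Z_i^n)$. So it does not help in decoding $Z^n$.

**Partition bound.** If J is a function of W and $|\mathcal P|\ge2$, then

$$C_W\le\frac{\sum_{S\in\mathcal P}H(Z_S|J)-H(Z|J)}{|\mathcal P|-1}.\tag{3}$$

This follows from [4, Theorems 2 and 4] by summing the omniscience constraints for the complements of the blocks.

**Lemma 6.** *For any protocol F on $n_0$ samples,*

$$n_0E\ge H(Z^{n_0}|F,W^{n_0})-\sum_i\max_jH(Z_i^{n_0}|Z_j^{n_0},F).$$

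*Proof.* Run F independently on many blocks. User i then sends a Slepian–Wolf hash of their samples, at a rate per block slightly above $\max_jH(Z_i^{n_0}|Z_j^{n_0},F)$. Every user decodes with vanishing error. The hashes reduce the wiretapper's conditional entropy by at most their total length. Fewer than $n_0$ samples are left over, and these are revealed. ∎

## 3. General sources

### 3.1 Proof of Theorem 1: the bound E ≤ Λ

Combining (2) with Bhattacharyya coefficients is in the spirit of the cut-and-paste method of [8].

Assume Λ < ∞, and take an omniscience protocol. By Section 2, we may use deterministic decoders $\psi_i(F,Z_i^n)$. The probability ε that some decoder errs tends to zero. For a transcript f, define

$$M_f=\{x:\psi_i(f,x_i)=x\text{ for all }i\}.$$

An element of $M_f$ is determined by any one of its m components. Hence, for each cut S, the map $(x,x')\mapsto x_Sx'_{S^c}$ is injective on $M_f\times M_f$.

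Define B and $G_S$ on sequences using the product law. Both are multiplicative over the samples. By (2), Cauchy–Schwarz and injectivity,

$$\sum_f\sum_{x,x'\in M_f}\sqrt{q(f|x)q(f|x')}\,G_S(x,x')
=\sum_f\sum_{x,x'\in M_f}\sqrt{\Pr(x_Sx'_{S^c},f)\Pr(x'_Sx_{S^c},f)}\le1.\tag{4}$$

If B(x,x′) > 0, the joint type of (x,x′) is an allowed π in the definition of Λ. Thus, for every pair of sequences,

$$B(x,x')\le2^{n\Lambda}\max_SG_S(x,x').$$

Summing (4) over the cuts gives

$$\sum_{f,w}\Big(\sum_{x\in M_f}\sqrt{\Pr(x,w,f)}\Big)^2
=\sum_f\sum_{x,x'\in M_f}\sqrt{q(f|x)q(f|x')}\,B(x,x')\le2^{m+n\Lambda}.\tag{5}$$

For any finite random variables X and Y, two applications of Jensen's inequality give

$$H(X|Y)\le\log\sum_y\Big(\sum_x\sqrt{\Pr(x,y)}\Big)^2.$$

Apply this to $X=Z^n$ and $Y=(F,W^n)$, conditioned on the success event $Z^n\in M_F$. Adding one bit for the indicator of that event, and bounding the failure case trivially, we obtain from (5)

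$$H(Z^n|F,W^n)\le1+m+n\Lambda+\log\frac1{1-\varepsilon}+\varepsilon n\log|\mathcal Z|.$$

Here $\mathcal Z$ is the alphabet of Z. Dividing by n proves E ≤ Λ. ∎

### 3.2 Proof of Theorem 1: positivity

The protocol uses Maurer's repetition idea [6] and the block swap of [5].

Suppose Λ > 0. Choose π for which every cut has a positive value, and approximate it by a rational distribution with the same support. Sequences y, y′ of this joint type satisfy $B(y,y')>G_S(y,y')$ for every cut S. Therefore

$$\alpha:=\max_S\frac{G_S(y,y')^2}{P(y)P(y')}\ <\ \beta:=\frac{B(y,y')^2}{P(y)P(y')}\ \le\ 1.$$

We have $y_i\ne y_i'$ for every i, since otherwise the cut {i} would give α ≥ 1.

Let x consist of t repetitions of (y,y′), and let x′ consist of t repetitions of (y′,y). Let $n_0$ be their length. Both have probability $\eta=(P(y)P(y'))^t$. For each cut S, the hybrid $x_Sx'_{S^c}$ has probability at most $\alpha^t\eta$.

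Each user announces whether their block belongs to $\{x_i,x_i'\}$. If anyone says no, everyone reveals their block. Call this protocol F. The probability that all users accept lies between 2η and $2^m\eta$.

*The users' uncertainty.* Given acceptance, user j guesses x or x′ according to their own block. This guess is wrong with probability at most $2^m\alpha^t$. For large t, Fano's inequality gives

$$H(Z_i^{n_0}|Z_j^{n_0},F)\le2^m\eta\,h(2^m\alpha^t)=\eta\cdot O(t\alpha^t).\tag{6}$$

*The wiretapper's uncertainty.* Let μ and μ′ be the laws of $W^{n_0}$ given x and x′. Then $\sum_w\sqrt{\mu\mu'}=\beta^t$.

Under the product law $\sqrt{\mu\mu'}/\beta^t$, the variable $\Xi=\log(\mu/\mu')$ is a sum of t bounded i.i.d. terms. Because of the swap, each term is the difference of two identically distributed variables, and so has mean zero. Hence $\mathbb E|\Xi|=O(\sqrt t)$. By Jensen's inequality,

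$$\sum_w\min(\mu,\mu')=\beta^t\,\mathbb E\,2^{-|\Xi|/2}\ge\beta^t2^{-O(\sqrt t)}.$$

Condition on whether $Z^{n_0}\in\{x,x'\}$, and use h(u) ≥ 2 min(u, 1−u). This gives

$$H(Z^{n_0}|F,W^{n_0})\ge2\eta\,\beta^t2^{-O(\sqrt t)}.\tag{7}$$

Since α < β, inequalities (6) and (7) make the right side of Lemma 6 positive for large t.

The full protocol has two rounds. The first contains the announcements, and the second contains the rejected blocks and the hashes. The last speaker of the first round can start the second, so 2m − 1 messages suffice. ∎

### 3.3 Proof of Theorem 2

Let X be a uniform bit, and let Y be X flipped with probability θ = 1/(k+1). Let $R_0,R_1$ be uniform on {1,…,k}, independent of each other and of (X,Y). Set

$$Z_1=(X,R_X),\qquad Z_2=\dots=Z_m=Y,\qquad W=(R_0,R_1).$$

Then H(Z|W) = H(X,Y) = 1 + h(θ).

The variable W is independent of (X,Y). So user 1 can ignore $R_X$ and use the standard one-message scheme [6, 11], which has key rate I(X;Y) = 1 − h(θ). This is optimal by (3) with constant J, since $I(Z_1;Y)=I(X;Y)$.

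It remains to show Λ = 0. Let g be the law of (X,Y). Its largest value is k times its smallest. Take z = ((b,r),y,…,y) and z′ = ((b′,r′),y′,…,y′). Let ν be the number of pairs $(w_0,w_1)$ with $w_b=r$ and $w_{b'}=r'$. Then

$$B(z,z')=\frac{\nu}{k^2}\sqrt{g(b,y)g(b',y')},\qquad G_{\{1\}}(z,z')=\frac1k\sqrt{g(b,y')g(b',y)}.$$

If b = b′, the square roots are equal and ν ≤ k. If b ≠ b′, then ν = 1 and the ratio of the square roots is at most k.

In both cases $B\le G_{\{1\}}$. Hence Λ = 0, and Theorem 1 gives E = 0. ∎

### 3.4 Two further consequences

**The DSBE source.** Here two uniform bits disagree with probability θ ≤ 1/2. The wiretapper sees both bits, except that the pair is erased with probability ε.

For distinct z and z′ we have $B=\varepsilon\sqrt{P(z)P(z')}$. So Λ > 0 exactly when ε > θ/(1−θ). This is also the exact condition for $C_W>0$ [7].

Section III of [1] conjectures that this source witnesses Conjecture 2 for every number of messages. It does not: whenever $C_W>0$, three messages give E > 0.

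**The Gisin–Wolf source.** For $x\in\mathbb Z_3$, give the pairs (x,x), (x,x+1) and (x,x−1) probabilities 2/21, a/21 and (5−a)/21. The wiretapper learns the pair if its entries differ, and sees a blank otherwise.

Here Λ = 0 exactly when a(5−a) ≥ 4. Pauwels, Gisin and Renner proved that $C_W>0$ for 3 < a ≤ 5 [9]. So the range 3 < a ≤ 4 gives further sources with $E=0<C_W$.

## 4. Finite linear sources: proof of Theorem 3

Write λ = L/log p. Let $\pi_S$ denote projection onto the components of the users in S. Passing to n samples replaces C and D by $C^n$ and $D^n$, and multiplies φ by n.

Let $d_1,\dots,d_M$ be independent and uniform in $D^n$. Fix $a^1,\dots,a^M\in\mathbb F^m$, and let A be the span of these vectors and **1**. The linear map $(d_k)\mapsto\sum_ka^k*d_k$, taken modulo $C^n$, is onto $(C^n+A*D^n)/C^n$. Therefore

$$\Pr\Big(\sum_ka^k*d_k\in C^n\Big)=p^{-n\varphi(A)}.\tag{8}$$

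### 4.1 Linear discussion achieves L

We may assume λ > 0. Take n large and $M=\lfloor n\lambda\rfloor-m^2$.

The event in (8) depends only on the vectors $a^k$ modulo **1**. Each A arises from at most $p^{Mr(A)}$ such tuples. There are fewer than $p^{m^2}$ subspaces A with r(A) ≥ 1, so

$$\sum_{r(A)\ge1}p^{Mr(A)-n\varphi(A)}<1.$$

We can therefore fix $d_1,\dots,d_M$ such that

$$\sum_ka^k*d_k\in C^n\quad\Longrightarrow\quad\text{every }a^k\text{ is a multiple of }\mathbf 1.\tag{9}$$

Taking each $a^k$ to be supported on user 1 shows that the $d_k$ are linearly independent. Let $T\subseteq D^n$ be their span. User i publishes $Z_i^n$ modulo $\pi_i(T)$.

Suppose two source values give the same transcript and agree at user j. Their difference lies in $C^n$ and can be written as $\sum_ka^k*d_k$ with every $a^k_j=0$. By (9), this difference is zero. So every user recovers $Z^n$ without error.

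Translating $Z^n$ by an element of T, with $W^n$ fixed, preserves both the joint law and the transcript. Hence the image of $Z^n$ under any linear projection onto T is uniform and independent of $(F,W^n)$.

This image is a perfect key of M log p = nL − O(1) bits. The same protocol proves E ≥ L.

### 4.2 Linear discussion cannot exceed L

We bound the secret part of the users' maximal common function after the discussion. The link between that function and key agreement without discussion is studied in [12].

Let X consist of all the users' samples and private randomness. Its support is $\tilde C=C^n\oplus\mathcal R$, where $\mathcal R$ is the direct sum of the private randomness spaces. Put $\tilde D=D^n\oplus\mathcal R$. Then $\dim\big((\tilde C+A*\tilde D)/\tilde C\big)=n\varphi(A)$.

Fix a transcript f. The inputs that produce f form a coset of a product subspace $\mathcal B=\bigoplus_i\mathcal B_i$. Put $C_f=\tilde C\cap\mathcal B$ and $D_f=\tilde D\cap\mathcal B$.

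Given F = f, the vector X is uniform on a coset of $C_f$. Given $W^n$ as well, it is uniform on a coset of $D_f$. Since $A*D_f\subseteq\mathcal B$, the space $(C_f+A*D_f)/C_f$ embeds in $(\tilde C+A*\tilde D)/\tilde C$. Thus

$$\dim\big((C_f+A*D_f)/C_f\big)\le n\varphi(A).\tag{10}$$

Let $N_i=\{c\in C_f:c_i=0\}$ and $N=\sum_iN_i$. Use a bar for reduction modulo N. For $c\in C_f$, the class $\bar c$ is a linear function of each single component $c_i$. These m functions combine into a linear map

$$\bigoplus_i\pi_i(C_f)\longrightarrow\mathbb F^m\otimes\bar C_f,\qquad a*c\longmapsto a\otimes\bar c.$$

This map induces a surjection from $(C_f+A*D_f)/C_f$ onto $(A/\langle\mathbf 1\rangle)\otimes\bar D_f$. By (10), $r(A)\dim\bar D_f\le n\varphi(A)$ for every A. Hence

$$H(\bar X|F,W^n)\le nL.\tag{11}$$

We next show that the key is almost a function of $(F,\bar X)$. Let ε → 0 bound the probability that some user's output differs from K.

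Put $X^0=X$ and $X^i=X^{i-1}+\nu_i$ for i = 1,…,m. Given F, the $\nu_i$ are uniform on $N_i$ and independent of each other and of (X,K). Every pair $(X^i,F)$ has the law of (X,F). Moreover, user i has the same output on $X^{i-1}$ and $X^i$.

A union bound now shows that K equals user m's output on $X^m$ with probability at least 1 − (m+1)ε. Given $(F,\bar X)$, the vector $X^m$ is uniform on the coset $\bar X$ and independent of K. Fano's inequality and (11) give

$$H(K|F,W^n)\le H(\bar X|F,W^n)+H(K|F,\bar X)\le nL+1+(m+1)\varepsilon\log|\mathcal K|.$$

The secrecy condition then bounds the key rate by L. This proves (a).

### 4.3 The upper bound U

For a partition $\mathcal P$, we have $A_{\mathcal P}*D=\bigoplus_{S\in\mathcal P}\pi_S(D)$. Let $C_0=C\cap(A_{\mathcal P}*D)$, and let J be Z modulo $C_0$.

Since $D\subseteq C_0$, the variable J is a function of W. Also $\pi_S(C_0)=\pi_S(D)$ for every block S. Therefore

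$$\sum_{S\in\mathcal P}H(Z_S|J)-H(Z|J)=\big(\dim(A_{\mathcal P}*D)-\dim C_0\big)\log p=\varphi(A_{\mathcal P})\log p.$$

Now (3) gives $C_W\le U$. Together with Section 4.1 and the inequality $E\le C_W$ from [1], this proves (b).

### 4.4 Duality up to a constant factor

Let $\mathbf 1_S$ be the indicator vector of a cut S, and put

$$\gamma=\min_S\varphi(\langle\mathbf 1,\mathbf 1_S\rangle).$$

Then U ≤ γ log p and γ ≤ dim D.

If p = 2, every A with r(A) ≥ 1 contains some $\mathbf 1_S$. Hence L ≥ γ/(m−1), which proves (c) in this case.

For odd p, it suffices to prove

$$E\ge\frac{\gamma\log p}{(m-1)2^{m-1}}.\tag{12}$$

Assume γ > 0. Fix δ ∈ (0,1), and take M = ⌊(1−δ)nγ log p/(m−1)⌋. Use the following nonlinear protocol.

1. User 1 publishes independent uniform vectors $d_1,\dots,d_M\in D^n$.
2. Each user i draws private uniform bits $u_i^1,\dots,u_i^M$ and publishes the ith component of $\tilde Z=Z^n+\sum_ku^k*d_k$. Call an index k *good* for u if the vector $u^k\in\{0,1\}^m$ is constant.
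3. A *candidate* is a binary array v that agrees with u at user 1 and satisfies $\tilde Z-\sum_kv^k*d_k\in C^n$. The true array u is a candidate. User 1 picks a candidate and announces its set of good indices.
4. For every index k outside the announced set, all users publish $u_i^k$.

*Recovery.* Suppose u and v have different good sets. Then for some k, the vector $u^k-v^k$ equals $\pm\mathbf 1_S$ modulo **1** for a cut S. By (8), v is a candidate with probability at most $p^{-n\gamma}$.

So the announced set is wrong with probability at most $2^{(m-1)M}p^{-n\gamma}$, which tends to zero. When it is correct, every user knows all of u, and hence $Z^n$. By Fano's inequality and Section 2, the subtracted terms in Lemma 6 are o(n).

*Secrecy.* Let $F^*$ be the transcript obtained when the true good set is announced. The transcripts F and $F^*$ differ with vanishing probability, and only in the O(n) bits of steps 3 and 4. Thus $H(F|F^*)=o(n)$.

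For a good index k, flip the common bit and replace $Z^n$ by $Z^n\pm d_k$, with the sign that keeps $\tilde Z$ fixed. This operation preserves probabilities and leaves $(F^*,W^n)$ unchanged. So the common bits at the good indices are independent and uniform given $(F^*,W^n)$. Their expected number is $2^{1-m}M$.

These bits are determined by $(Z^n,F^*)$ unless another choice of them gives the same subset sum of the $d_k$. That event has probability at most $2^Mp^{-n\dim D}$, which tends to zero. Consequently

$$H(Z^n|F,W^n)\ge H(Z^n|F^*,W^n)-o(n)\ge2^{1-m}M-o(n).$$

Apply Lemma 6, then let n → ∞ and δ → 0. This proves (12) and completes the proof of Theorem 3. ∎

### 4.5 Proof of Corollary 4

Here $C=\{z\in\mathbb F_p^3:z_1+z_3=2z_2\}$ and D = ⟨**1**⟩. The choice A = C gives φ(A) = 0, so L = 0.

No nonconstant 0/1 vector lies in C, so γ = 1. Inequality (12) gives $E\ge\frac18\log p$. ∎

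Positivity can also be seen directly. Each user announces whether their symbol lies in {0,1}. If all three do, then Y = 0 and they share a perfectly secret bit.

## 5. Exact duality: proof of Theorem 5

**(a)** In these cases, every subspace of $\mathbb F^m$ containing **1** has the form $A_{\mathcal P}$. So L = U.

**(b)** Let $\Phi_e\subseteq D^*$ be the space of functionals that depend only on the value of edge e. Then

$$H(Y_e|W)=\dim\Phi_e\cdot\log p,\qquad H(J_Q|W)=\dim\Big(\bigcap_{e\in Q}\Phi_e\Big)\log p.$$

Let $\Delta_e\subseteq A^*$ be spanned by the functionals $a\mapsto a_i-a_j$ with i, j ∈ e. By connectivity, $\dim\sum_e\Delta_e=r(A)$.

A vector of $\mathcal Z$ lies in C exactly when the users on each edge hold equal values for that edge. So the annihilator of C is spanned by the functionals $\xi(z_{i,e}-z_{j,e})$, where i, j ∈ e and ξ is linear. On $a*d$, such a functional takes the value $(a_i-a_j)\xi(d_e)$.

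The number φ(A) is the rank of the map $A\otimes D\to\mathcal Z/C$ that sends $a\otimes d$ to $a*d$. Taking the transpose gives

$$\varphi(A)=\dim\sum_e\Delta_e\otimes\Phi_e.\tag{13}$$

We need one calculation. Suppose $\Delta_e=\langle b_e\rangle$ for e ∈ Q, where the $b_e$ form a minimal dependent family of nonzero vectors. After rescaling, their only relation is $\sum_Qb_e=0$. Then $\sum_Qb_e\otimes\xi_e=0$ exactly when all the $\xi_e$ are equal. Hence

$$\dim\sum_{e\in Q}\Delta_e\otimes\Phi_e=\sum_{e\in Q}\dim\Phi_e-\dim\bigcap_{e\in Q}\Phi_e.\tag{14}$$

Write the right side of (1) as σ log p. We prove φ(A) ≥ σ r(A) by induction on r(A). The case r(A) = 0 is trivial.

Otherwise, choose an edge e with $\Delta_e\ne0$. If e is a bridge, let Q = {e}. If not, the consecutive differences around its ring sum to zero. In that case let Q index a minimal dependent family among the nonzero differences.

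Put $\Delta_Q=\sum_{e\in Q}\Delta_e$. In both cases, by the definition of σ and by (14),

$$\dim\sum_{e\in Q}\Delta_e\otimes\Phi_e\ge\sigma\dim\Delta_Q.$$

Let A′ ⊆ A be the annihilator of $\Delta_Q$. It contains **1**, and $r(A')=r(A)-\dim\Delta_Q$. Restriction to A′ maps the space in (13) onto the corresponding space for A′, and it kills the terms indexed by Q. Thus

$$\varphi(A)\ge\varphi(A')+\sigma\dim\Delta_Q\ge\sigma\,r(A).$$

This proves L ≥ σ log p.

For the reverse bound, let Q be a single bridge or a subset of a ring attaining the minimum in (1). Let $\mathcal P$ be the partition into components after deleting Q. For $A=A_{\mathcal P}$, we have $\Delta_e=0$ outside Q.

For a bridge e, equation (13) gives $\varphi(A)=r(A)\dim\Phi_e$. For a subset of a ring, there are exactly |Q| components, joined cyclically by Q, so (14) applies. In both cases φ(A) = σ r(A). Hence U ≤ σ log p.

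**(c)** Use primes and double primes for the quantities of the two smaller sources. The Markov condition says that z ∈ C exactly when $z_{V'}\in C'$ and $z_{V''}\in C''$. Therefore

$$\mathcal Z/C\ \hookrightarrow\ \mathcal Z'/C'\oplus\mathcal Z''/C''.$$

Also $D'=\pi_{V'}(D)$ and $D''=\pi_{V''}(D)$.

Given A, let A′ be its restriction to V′. Let $A_0\subseteq A$ consist of the vectors constant on V′, and let A″ be the restriction of $A_0$ to V″. Then r(A) = r(A′) + r(A″).

The image of $A*D$ projects onto a space of dimension φ′(A′) in the first summand. The image of $A_0*D$ lies in the second summand and has dimension φ″(A″). Hence φ(A) ≥ φ′(A′) + φ″(A″), which gives L ≥ min(L′, L″).

A partition of V″ extends to V by adding V′ to the block containing v. For this extension $A=A_0$, so the value of φ is unchanged. By symmetry, U ≤ min(U′, U″). Since L′ = U′ and L″ = U″, we conclude that L = U.

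**(d)** Let $\varphi_0$ be the function φ for Z without side information, and put $s=C_S/\log p$. Linear discussion achieves $C_S$ for an FLS [10]. So Theorem 3(a) gives $\varphi_0(A)\ge s\,r(A)$ for every A.

For the source $(Z^k,W)$, the space D is a uniform ℓ-dimensional subspace of $C^k$. It lies in a given subspace of codimension j with probability at most $p^{-j\ell}$.

Fix A and put r = r(A) ≥ 1. Let ξ be a uniform functional on $\mathcal Z^k$ that vanishes on $C^k$. Define

$$A_\xi=\{a\in A:\xi(a*C^k)=0\}.$$

For $\langle\mathbf 1\rangle\subseteq A'\subseteq A$, let $t_{A'}$ be the probability over ξ that $A_\xi=A'$ and $\xi(A*D)=0$. Then

$$p^{-\varphi(A)}=\sum_{A'}t_{A'}.$$

The event $A_\xi=A'$ has probability at most $p^{-k\varphi_0(A')}$. For such a ξ, the condition $\xi(A*D)=0$ confines D to a subspace of codimension r − r(A′). Hence

$$\mathbb E_D\,t_{A'}\le p^{-ks\,r(A')-\ell(r-r(A'))}.\tag{15}$$

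*Case $\rho<C_S$.* Here ks − ℓ → ∞, so (15) gives $\mathbb E\,p^{-\varphi(A)}\le(1+o(1))p^{-\ell r}$. Since φ(A) is an integer at most ℓr, it equals ℓr with probability tending to 1.

*Case $\rho>C_S$.* Here ℓ − ks → ∞. By (15) and Markov's inequality, the sum $t'=\sum_{A'\ne A}t_{A'}$ is at most $\frac12p^{-ksr}$ with probability tending to 1.

Both $t_A=p^{-k\varphi_0(A)}\le p^{-ksr}$ and $t_A+t'$ are powers of p. So either t′ = 0 or $t_A\le t'$. In both cases $t_A+t'\le p^{-ksr}$, which means φ(A) ≥ ksr.

The number of subspaces A does not depend on k. Therefore $L\ge\min\{kC_S,\ell\log p\}$ with probability tending to 1.

Conversely, side information cannot increase the key capacity, so $C_W\le kC_S$. Also $C_W\le U\le\ell\log p$. Theorem 3(b) completes the proof. ∎

## 6. What remains open

This paper does not settle Conjecture 1 in its exact form. Any counterexample must have L < U and $0<E<C_W\le cE$. Corollary 4 shows that the conjecture cannot be proved by establishing the optimality of linear discussion, the route suggested in [1].

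A small undecided case is the source of Corollary 4, for which

$$\tfrac18\log p\le E\le C_W\le\tfrac12\log p.$$
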